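\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\MySquare}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\set}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The homotopy groups of a colimit of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a group-theoretic formula for every higher homotopy group of the colimit of classifying spaces attached to $n$ arbitrary normal subgroups of a group $G$. Ellis and Mikhailov found two of these groups under a connectivity condition. Our formula lives in an explicit free product of quotients of $G$. We give conditions under which it can be read inside $G$, exactly or modulo a Serre class, and we prove a converse.
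\end{abstract}

\section{Introduction}

Several formulae express a homotopy group as an intersection of normal subgroups modulo commutators (see \cite{brown,wu,liwu} and the survey \cite{survey}). A general result of this kind is due to G. Ellis and R. Mikhailov \cite{em}. It covers two dimensions and requires a connectivity condition. In this article we remove both restrictions, at the cost of enlarging the ambient group, and we show that some enlargement is unavoidable.

Let $N_1,\ldots,N_n$ be normal subgroups of a group $G$, with $n\ge2$. For $I\subseteq\set n=\{1,\ldots,n\}$ put
$$N_I=\bigcap_{i\in I}N_i,\qquad N^I=\prod_{i\in I}N_i\qquad(N_\emptyset=G,\ N^\emptyset=1).$$
Let $X=X(G;N_1,\ldots,N_n)$ be the homotopy colimit of the classifying spaces $B(G/N^I)$, $I\subsetneq\set n$. A tuple of normal subgroups is {\it connected} if
\begin{equation}\label{conn}
\bigcap_{i\in I}N_iN^J=N_IN^J
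\end{equation}
for all sets of indices with $|I|\ge2$, $|J|\ge1$. Only disjoint $I,J$ matter. The hypothesis of \cite{em} is
$$\mbox{every $(n-1)$-element subtuple of $(N_1,\ldots,N_n)$ is connected.}\eqno(*)$$
It is automatic for $n\le3$. For disjoint $I,J$ define the {\it defect}
$$D(I,J)=\frac{N_I\cap N^J}{\prod_{j\in J}(N_I\cap N_j)} .$$
This group is abelian because $[N_I,N^J]=\prod_{j\in J}[N_I,N_j]$. It is trivial if $I=\emptyset$ or $|J|\le1$. Define groups $P_k=P_k(G;N_1,\ldots,N_n)$ by
$$P_k=D(\{1,\ldots,k-1\},\{k,\ldots,n\})\qquad(2\le k<n),$$
$$P_n=\frac{N_1\cap\ldots\cap N_n}{\prod_{I\sqcup J=\set n}[N_I,N_J]},\qquad
P_{n+1}=\ker(\partial\colon T(N_1,\ldots,N_n)\to G).$$
The product is over partitions into two nonempty sets, and $T$ is the group of Ellis and Steiner \cite{es} recalled in Section 3. Theorem 1 of \cite{em} says that $(*)$ implies $\pi_k(X)\cong P_k$ for $k=n,n+1$.

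Now fix $m\ge n$ and consider the non-decreasing words $w=w_1\ldots w_m$ in the alphabet $\set n$. Let $I(w)$ be the set of letters which do not occur in $w$. Form the free product
$$\Gamma_m=\mathop{\mbox{\Large$*$}}_{w}\ G/N^{I(w)}$$
and write $g_w$ for the image of $g\in G$ in the factor indexed by $w$. For $1\le j\le m$ let $K_j$ be the normal closure in $\Gamma_m$ of the elements $g_wg_{w'}^{-1}$, where $g\in G$ and $w,w'$ agree outside position $j$. Our main result is the following.

\begin{theorem}\label{main}
For arbitrary normal subgroups $N_1,\ldots,N_n$ and every $m\ge n$ there are natural isomorphisms
$$\pi_k(X)\cong P_k(\Gamma_m;K_1,\ldots,K_m)\qquad(2\le k\le m+1).$$
In particular
$$\pi_m(X)\cong\frac{K_1\cap\ldots\cap K_m}{\prod_{I\sqcup J=\set m}[K_I,K_J]},\qquad
\pi_{m+1}(X)\cong\ker(\partial\colon T(K_1,\ldots,K_m)\to\Gamma_m).$$
If $(*)$ holds, the inclusion of $G$ in $\Gamma_n$ as the factor indexed by $12\ldots n$ induces an isomorphism on each $P_k$.
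\end{theorem}

The error made by working in $G$ itself is controlled by the defects. By a {\it class} we mean a family $\cC$ of abelian groups which is closed under subgroups, quotients and extensions, and which contains, together with $A$, all direct sums of copies of $A$ and the groups $H_j(A,\Z)$ for $j>0$ \cite{serre}. Examples are the trivial group alone, the torsion groups involving a given set of primes, and the groups killed by some power of a given integer. A {\it $\cC$-isomorphism} is a homomorphism with kernel and cokernel in $\cC$.

\begin{theorem}\label{modC}
Let $2\le k\le n+1$ and suppose that $D(I,J)\in\cC$ whenever $|I|<k$ and $I\cup J\ne\set n$. Then $\pi_k(X)$ and $P_k$ are joined by natural $\cC$-isomorphisms. For $k=n,n+1$ there is a natural homomorphism $\phi_k\colon P_k\to\pi_k(X)$, defined for all tuples, which is a $\cC$-isomorphism under this hypothesis.
\end{theorem}

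The theorem of \cite{em} is the case $\cC=0$, $k=n,n+1$. To state a converse put
$$E_k=\frac{\bigcap_{i\le k}N_iN_{k+1}\cdots N_n}{(N_1\cap\ldots\cap N_k)N_{k+1}\cdots N_n}\qquad(2\le k<n).$$
In Section 4 we construct natural homomorphisms $P_k\to E_k\to\pi_k(X)$ for all tuples. For $\emptyset\ne S\subsetneq\set n$ let ${\bf N}[S]$ be the $n$-tuple in $G\times\Z^n$ whose $i$th member is $N_i$ for $i\in S$ and $\Z^n$ for $i\notin S$.

\begin{theorem}\label{converse}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition $(*)$ holds.
\item[(ii)] For each ordering of the subgroups and each $2\le k<n$, both homomorphisms $P_k\to E_k\to\pi_k(X)$ are isomorphisms.
\item[(iii)] The homomorphism $\phi_n$ is an isomorphism for each tuple ${\bf N}[S]$.
\end{enumerate}
More generally, $\phi_n$ is a $\cC$-isomorphism for each ${\bf N}[S]$ if and only if $D(I,J)\in\cC$ whenever $I\cup J\ne\set n$.
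\end{theorem}

The last theorem shows that, for $n\ge3$, the group $\pi_k(X)$ is always built from a bounded number of subquotients of $G$ precisely when $k\le3$.

\begin{theorem}\label{low}
Let $n\ge3$ and $J=\{3,\ldots,n\}$. For arbitrary normal subgroups
$$\pi_2(X)\cong\frac{N_1N^J\cap N_2N^J}{N^J\prod_{j\in J}(N_1N^{J\setminus j}\cap N_2N^{J\setminus j})},$$
and $\pi_3(X)$ has a series of length $n-2$ whose factors are subquotients of $G$. On the other hand, for each $r\ge1$ there is an $n$-tuple in $\Z^{(n-1)r}$ such that $\pi_k(X)$ has rank at least $r\binom r{k-3}$ for all $k\ge4$. If $n\ge4$, this tuple has $P_n=P_{n+1}=0$, and all but one of its $(n-1)$-element subtuples are connected.
\end{theorem}

For $n=2$ the formulae for $\pi_2$ and $\pi_3$ in terms of $G$ are due to Brown \cite{brown} and Brown and Loday \cite{bl}. The isomorphism $E_k\cong\pi_k(X)$ is in \cite{em} for $n=3$. Li and Wu \cite[Theorem 1.3]{liwu} proved it for all $n$ when the colimits of all proper subtuples are aspherical, which is a stronger condition than $(*)$. The link between connectivity and distributivity is studied in \cite{imw,sv}, and linear analogues of the defects are familiar from Koszul algebras \cite[Chapter 1]{pp}.

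The groups $\Gamma_m$ are terms of a simplicial group of the kind used by Carlsson \cite{carlsson} and Wu \cite{wu}. Husainov \cite{husainov} identifies the homotopy groups of any homotopy colimit of classifying spaces with the homology of the Moore complex of a different simplicial group. Castiglioni and Ladra \cite{cl} describe Moore boundaries by commutators, and this offers another route to the case $k=m$ of Theorem \ref{main}. We instead deduce Theorem \ref{main} from Theorem \ref{modC}. The latter is proved by applying the work of Brown, Loday, Ellis and Steiner to a free resolution in the style of Keune \cite{keune}.

We look first at four subgroups, the smallest number for which $(*)$ can fail.

\section{The case $n=4$}

\noindent{\bf Notation.} Spaces and homotopy colimits are pointed. The poset of proper subsets of $\set n$ is contractible, so this does not affect $X$. We put $Q=G/N^{\set n}$, write $\bar N_i$ for the image of $N_i$ in a quotient of $G$, and abbreviate $I\cup\{c\}$ to $I\cup c$.

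\medskip
The following lemma holds for all $n$ and is used throughout.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] We have $\pi_1(X)=Q$, and the universal cover of $X$ is homotopy equivalent to $X(N^{\set n};N_1,\ldots,N_n)$.
\item[(ii)] For $n\ge3$ put $X'=X(G;N_1,\ldots,N_{n-1})$ and $X''=X(G/N_n;\bar N_1,\ldots,\bar N_{n-1})$. Then $X$ is the homotopy pushout of
$$X''\leftarrow X'\to B(\pi_1X'),$$
so $\pi_jX'\to\pi_jX$ is zero for $j\ge2$. Suppose that $r\ge2$ and $\pi_jX'=0$ for $2\le j<r$. Then $\pi_jX''\cong\pi_jX$ for $j<r$, the group $\pi_rX$ is the cokernel of $\pi_rX'\to\pi_rX''$, and $\pi_{r+1}(X,X'')$ is a quotient of $\pi_rX'$.
\item[(iii)] Suppose $G=N_1\cdots N_s$ with $s\ge2$ and put $V=X(G;N_1,\ldots,N_s)$. For any group $H$, repeated $t\ge1$ times,
$$X(G\times H;N_1,\ldots,N_s,H,\ldots,H)\simeq\Sigma^t(V\wedge B(H)).$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) The first claim is van Kampen's theorem. Pulling back the universal cover of $B(Q)$ commutes with unpointed homotopy colimits and turns $B(G/N^I)$ into $B(N^{\set n}/N^I)$.

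(ii) The pushout arises by separating the sets $I$ which contain $n$ from those which do not. The pair $(B(\pi_1X'),X')$ is $r$-connected and has $\pi_{r+1}\cong\pi_rX'$. Hence $(X,X'')$ is $r$-connected. Excision with coefficients $\Z Q$ and the relative Hurewicz theorem give $\pi_{r+1}(X,X'')\cong\Z Q\otimes_{\pi_1X'}\pi_rX'$. This is a quotient of $\pi_rX'$ because $\pi_1X'\to Q$ is onto. Now use the exact sequence of the pair.

(iii) For $t=1$ the pushout in (ii) is that of the projections $V\leftarrow V\times B(H)\to B(H)$, namely the join. For $t>1$ the space $X'$ is simply connected and $X''=X(G;N_1,\ldots,N_s,1,\ldots,1)$. By (ii), a tuple whose last member is trivial has an aspherical colimit. So $X''$ is contractible and $X\simeq\Sigma X'$. \MySquare

Together with the results of \cite{em} for three subgroups, the lemma shows that the formula $\pi_4(X)\cong P_4$ can fail in both directions. In each of the following examples the three triples containing $N_4$ are connected.

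\medskip
\noindent 1. Let $G$ be free on $x,y$, let $N_1,N_2,N_3$ be the normal closures of $x,y,xy$, and let $N_4=G$. The first three subgroups have colimit $S^2$ and $P_3\cong\pi_3(S^2)$. Adjoining $N_4$ does not change the numerator or the denominator of this quotient, since $G=N_1N_2$. By Lemma \ref{basic}(ii) it suspends the colimit. Thus
$$P_4\cong\Z,\qquad\pi_4(X)=\pi_4(S^3)\cong\Z/2 .$$
Further copies of $G$ give $P_n\cong\Z$ and $\pi_n(X)=\pi_n(S^{n-1})\cong\Z/2$ for all $n\ge4$.

\medskip
\noindent 2. Let $G=A\times A\times H$ with $A,H$ abelian. Let $N_1,N_2,N_3$ be the two factors and the diagonal of $A\times A$, and let $N_4=H$. The space $V=X(A\times A;N_1,N_2,N_3)$ is simply connected with $\pi_2V\cong E_2\cong A$. Lemma \ref{basic}(iii) gives
$$P_4=0,\qquad\pi_4(X)=\pi_4(\Sigma(V\wedge B(H)))\cong A\otimes H .$$
In particular the formula fails in a group of order $8$.

\section{The case $n\ge2$}

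We start with two algebraic lemmas. The second is a form of Moore's argument that simplicial groups satisfy the Kan condition.

\begin{lemma}\label{defect}
A tuple is connected if and only if all its defects are trivial.
\end{lemma}

\noindent{\bf Proof.} Suppose the tuple is connected. Let $g\in N_I\cap N^{J\cup c}$ with $I,J,\{c\}$ disjoint and nonempty. Then $g\in\bigcap_{i\in I\cup c}N_iN^J$, so $g=uv$ with $u\in N_{I\cup c}$ and $v\in N^J$. Here $v\in N_I\cap N^J$. Induction on $|J|$ shows that all defects vanish.

For the converse we prove (\ref{conn}) by induction on $|I|$, the case $|I|=1$ being trivial. If $g\in\bigcap_{i\in I\cup c}N_iN^J$, then $g=uv$ with $u\in N_I$, $v\in N^J$ by induction. Now $u\in N_I\cap N^{J\cup c}$, and this group lies in $N_{I\cup c}N^J$ because $D(I,J\cup c)=0$. \MySquare

\begin{lemma}\label{retract}
Suppose that for each $j$ there is an endomorphism $e_j$ of $G$ such that $e_j(N_j)=1$, $e_j(g)\equiv g\bmod N_j$ for all $g$, and $e_j(N_i)\subseteq N_i$ for $i<j$. Then $(N_1,\ldots,N_n)$ is connected.
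\end{lemma}

\noindent{\bf Proof.} By induction on $n$ we may assume that $D(I,J)=0$ when $n\notin I\cup J$. Put $e=e_n$ and let $g\in N_I\cap N^J$.

If $n\in J$, then $e(g)\in N_I\cap N^{J\setminus n}$ and $ge(g)^{-1}\in N_{I\cup n}$. So $g$ is trivial in $D(I,J)$.

If $n\in I$, write $g=\prod_{j\in J}g_j$ with $g_j\in N_{I\setminus n}\cap N_j$. Then $g_je(g_j)^{-1}\in N_I\cap N_j$. Modulo the product of these subgroups, $g\equiv\prod_je(g_j)=e(g)=1$. \MySquare

A {\it crossed $n$-cube} \cite{es} consists of groups $M_I$ ($I\subseteq\set n$), homomorphisms $\mu_i\colon M_I\to M_{I\setminus i}$ and functions $h\colon M_I\times M_J\to M_{I\cup J}$ satisfying a list of identities. The groups $N_I$, with inclusions and commutators, are an example. Consider the crossed $n$-cube generated by the elements of the groups $N_I$ with $I\ne\set n$, subject to the relations that all operations among these groups are the given ones. Its group at $\set n$ is $T=T(N_1,\ldots,N_n)$, and $\partial=\mu_1\cdots\mu_n$. By \cite{es}, $T$ is generated by the elements $a\otimes_{I,J}b=h(a,b)$ with $I\sqcup J=\set n$, $a\in N_I$, $b\in N_J$, and $\partial(a\otimes_{I,J}b)=[a,b]$.\footnote{The identities force $a\otimes_{I\cup c,J}b=a\otimes_{I,J\cup c}b$ whenever both sides are defined. This relation must be added to those listed in the arXiv version of \cite{em}. Without it $T(\Z,\Z,\Z)$ would be $\Z^3$, whereas $\pi_4(S^3)=\Z/2$.} Thus $P_n=N_{\set n}/\partial T$.

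We use the following result, which is Theorem 12 of \cite{em}.

\begin{theorem}{\rm\cite{bl,es}}\label{vk}
Assume $(*)$. Let $\Theta$ be the total homotopy fibre of the $n$-cube which has $B(G/N^I)$ at $I\ne\set n$ and $X$ at $\set n$. Then $\Theta$ is path-connected, $\pi_1\Theta$ is naturally isomorphic to $T$, and the map $\Theta\to B(G)$ induces $\partial$.
\end{theorem}

We now resolve an arbitrary tuple by connected ones. A morphism of $n$-tuples is a homomorphism which carries each subgroup into the corresponding one. The functor sending a tuple to the family of sets $(N_J)_{J\subseteq\set n}$ has a left adjoint. This adjoint sends $(U_J)$ to the free group on $\coprod U_J$, with $i$th subgroup the normal closure of the sets $U_J$ for which $i\in J$. Such a {\it free tuple} is connected by Lemma \ref{retract}: let $e_i$ kill those generators and fix the others.

Let $(F;R_1,\ldots,R_n)$ be the cotriple resolution of $(G;N_1,\ldots,N_n)$ for this adjunction. So $F$ is a simplicial group with normal simplicial subgroups $R_i$, and in each degree we have a free tuple. On applying the right adjoint the resolution acquires an extra degeneracy. Hence
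\begin{equation}\label{res}
R_I\to N_I\ \mbox{ is a weak equivalence for each }I\subseteq\set n .
\end{equation}
For disjoint $I,J$ define the simplicial group
$$W(I,J)=R_I\Big/\prod_{j\in J}R_{I\cup j}.$$
By Lemma \ref{defect} it embeds in $F/R^J$. So for $c\notin I\cup J$ there is an exact sequence
\begin{equation}\label{ses}
1\to W(I\cup c,J)\to W(I,J)\to W(I,J\cup c)\to1 .
\end{equation}
By (\ref{res}) we have $\pi_0W(I,J)=N_I/\prod_{j\in J}N_{I\cup j}$, and therefore
\begin{equation}\label{kerD}
D(I,J)=\ker(\pi_0W(I,J)\to G/N^J).
\end{equation}

\begin{lemma}\label{series}
For $q\ge1$ the group $\pi_qW(I,J)$ has a finite series whose factors are subquotients of defects $D(I',J')$ with $|I'|=|I|+q$ and $I'\cup J'\subseteq I\cup J$.
\end{lemma}

\noindent{\bf Proof.} We use induction on $|J|$. For $J=\emptyset$ the group is trivial by (\ref{res}). From (\ref{ses}) we get an exact sequence
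$$\pi_qW(I,J)\to\pi_qW(I,J\cup c)\to\pi_{q-1}W(I\cup c,J)\to\pi_{q-1}W(I,J).$$
The inductive hypothesis applies to the first term, and to the third if $q\ge2$. If $q=1$, the kernel of the last map lies in $D(I\cup c,J)$ by (\ref{kerD}). \MySquare

Let $Y_I$ be the classifying space of the simplicial group $F/R^I=W(\emptyset,I)$, and let $Z$ be the homotopy colimit of the $Y_I$ with $I\ne\set n$. The maps $Y_I\to B(G/N^I)$ induce a natural map $Z\to X$.

\begin{lemma}\label{derived}
For any tuple there are natural isomorphisms
$$\pi_kZ\cong\pi_kY_{\set n}\ \ (k<n),\qquad\pi_nZ\cong P_n,\qquad\pi_{n+1}Z\cong P_{n+1}.$$
\end{lemma}

\noindent{\bf Proof.} We use repeatedly that a degreewise fibre sequence of simplicial spaces, with path-connected base spaces, realizes to a fibre sequence \cite[Theorem B.4]{bf}.

The space $Z$ is the realization of the colimits $X_q$ of the free tuples in the groups $F_q$. For a free tuple, the diagram of classifying spaces is a wedge of diagrams, one for each generator. A generator in $U_J$ contributes a circle at $I$ if $I\cap J=\emptyset$ and a point otherwise. The homotopy colimit of this diagram is $S^1$ for $J=\emptyset$ and $S^n$ for $J=\set n$. For other $J$ it is contractible, since the full cube is constant in any direction $i\notin J$ and has a point as its final vertex. So $X_q$ is a wedge of circles and $n$-spheres.

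It follows that the homotopy fibre $\Phi_q$ of $X_q\to B(F_q/R_q^{\set n})$, which is the universal cover of $X_q$, is $(n-1)$-connected. The realization $\Phi$ of the $\Phi_q$ is then $(n-1)$-connected, and it is the fibre of $Z\to Y_{\set n}$. This gives the first isomorphism. Defects $D(I',J')$ with $|J'|\le1$ vanish, so Lemma \ref{series} gives $\pi_kY_{\set n}=0$ for $k\ge n$. Hence $\pi_kZ\cong\pi_k\Phi$ for $k\ge n$.

Let $\Theta_q$ be the space of Theorem \ref{vk} for the tuple in $F_q$. By (\ref{ses}), the full cube of spaces $B(F_q/R^I_q)$ has total fibre $B((R_{\set n})_q)$. These two cubes differ only at the final vertex, where the map between them has fibre $\Phi_q$. Regard each cube as a map of $(n-1)$-cubes and take total fibres. The fibre sequence of a composite of two maps then reads
$$\Theta_q\to B((R_{\set n})_q)\to\Omega^{n-1}\Phi_q .$$
The spaces $\Omega^j\Phi_q$ with $j\le n-1$ are path-connected. Realizing, and using (\ref{res}), we obtain a fibre sequence $|\Theta_\bullet|\to B(N_{\set n})\to\Omega^{n-1}\Phi$ with path-connected fibre. It yields an exact sequence
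$$0\to\pi_{n+1}Z\to\pi_1|\Theta_\bullet|\to N_{\set n}\to\pi_nZ\to0 .$$

By Theorem \ref{vk}, $\pi_1|\Theta_\bullet|$ is the coequalizer of the two face maps between the groups $T$ of the tuples in $F_1$ and $F_0$. Each $N_I$ is the reflexive coequalizer of $(R_I)_1\rightrightarrows(R_I)_0$. So the crossed cube defining $T(N_1,\ldots,N_n)$ is, by its presentation, the coequalizer of the corresponding crossed cubes for $F_1$ and $F_0$. Crossed cubes are defined by finitary operations and identities, so their reflexive coequalizers are computed on underlying sets. Thus $\pi_1|\Theta_\bullet|\cong T(N_1,\ldots,N_n)$, and the middle map above is $\partial$. \MySquare

For $k=n,n+1$ we define $\phi_k$ to be the composite $P_k\cong\pi_kZ\to\pi_kX$.

\medskip
\noindent{\bf Proof of Theorem \ref{modC}.} We first show that $\pi_kZ\to\pi_kX$ is a $\cC$-isomorphism. Let $I\ne\set n$. The fibre of $Y_I\to B(G/N^I)$ is the universal cover $\tilde Y_I$. So this map is $2$-connected, and hence so is $Z\to X$.

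By Lemma \ref{series} and the hypothesis, $\pi_jY_I\in\cC$ for $2\le j\le k$. The Hurewicz theorem modulo $\cC$ \cite[Chapter III]{serre} gives $\tilde H_j(\tilde Y_I)\in\cC$ for $j\le k$. The homology of a group with coefficients in a module $A$ is a subquotient of a direct sum of copies of $A$. So the Serre spectral sequence
$$H_p(G/N^I,\tilde H_q(\tilde Y_I)\otimes\Z Q)\Longrightarrow H_{p+q+1}(B(G/N^I),Y_I;\Z Q)$$
shows that the relative groups on the right lie in $\cC$ in degrees at most $k+1$.

The spectral sequence of a homotopy colimit now gives $H_j(\tilde X,\tilde Z)=H_j(X,Z;\Z Q)\in\cC$ for $j\le k+1$. The pair $(\tilde X,\tilde Z)$ is a $2$-connected pair of simply connected spaces. By the relative Hurewicz theorem modulo $\cC$ \cite[Chapter III]{serre}, $\pi_j(X,Z)\in\cC$ for $3\le j\le k+1$. This proves the claim, and with it the theorem for $k=n,n+1$.

Let $k<n$. Put $W_j=W(\set j,\{j+1,\ldots,n\})$ and $M_j=W(\set{j-1},\{j+1,\ldots,n\})$, where $\set0=\emptyset$. The exact sequences $1\to W_j\to M_j\to W_{j-1}\to1$ give boundary maps
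$$\pi_kZ\cong\pi_{k-1}W_0\to\pi_{k-2}W_1\to\cdots\to\pi_0W_{k-1}.$$
The index $j$ does not occur in $M_j$. So Lemma \ref{series} gives $\pi_qM_j\in\cC$ for $1\le q\le k-j$. Hence each arrow has kernel in $\cC$, and each arrow but the last has cokernel in $\cC$. By (\ref{kerD}), the image of the last arrow is the kernel of
$$P_k=D(\set{k-1},\{k,\ldots,n\})\to D(\set{k-2},\{k,\ldots,n\}),$$
and the group on the right lies in $\cC$. So we have a natural $\cC$-isomorphism $\pi_kZ\to P_k$. \MySquare

The next lemma is a known cofinality statement (compare \cite{sinha}). Let $\Lambda(m,u)$ be the simplicial complex with vertex set $\set m\times\set u$ whose simplices are the graphs of the non-decreasing maps $S\to\set u$, $\emptyset\ne S\subseteq\set m$.

\begin{lemma}\label{contr}
The complex $\Lambda(m,u)$ is contractible for $1\le u\le m$.
\end{lemma}

\noindent{\bf Proof.} The simplices containing no vertex $(m,i)$ with $i<u$ form a cone with apex $(m,u)$. We obtain $\Lambda(m,u)$ by attaching to it, for each $i<u$, a cone with apex $(m,i)$ along the subcomplex $\Lambda(m-1,i)$. This subcomplex is contractible by induction on $m$. \MySquare

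\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{modC} with $\cC=0$, it is enough to show that $(K_1,\ldots,K_m)$ satisfies $(*)$ and that its colimit is naturally equivalent to $X$.

Omit one position $c$ and order the others as $1,\ldots,c-1,m,m-1,\ldots,c+1$. For $j\ne c$ let $j'$ be the neighbour of $j$ on the side of $c$. Then $j'$ either equals $c$ or comes after $j$ in this order. Let $e_jw$ be the word obtained from $w$ by replacing $w_j$ with $w_{j'}$. It is non-decreasing and has no new letters, so $g_w\mapsto g_{e_jw}$ defines an endomorphism $e_j$ of $\Gamma_m$. This endomorphism kills $K_j$ and is the identity modulo $K_j$. If $i\ne j'$ and two words agree outside position $i$, then so do their images. Hence $e_j(K_i)\subseteq K_i$ for $i\ne j'$. By Lemma \ref{retract} the subtuple without $K_c$ is connected. Thus $(*)$ holds.

Next let $J\subsetneq\set m$ have complement $S$. We claim that $g_w\mapsto g_{w|S}$ induces an isomorphism
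\begin{equation}\label{quot}
\Gamma_m/K^J\cong\mathop{\mbox{\Large$*$}}_{v}\ G/N^{I(v)},
\end{equation}
where $v$ runs over the non-decreasing maps $S\to\set n$ and $I(v)$ is the complement of the image of $v$. Given $w$, go through the positions in $J$ from left to right and replace each letter by its left neighbour, or by $1$ in the first position. Each step changes at most one position and keeps the word non-decreasing, and the result depends only on $w|S$. So factoring out $K^J$ amounts to identifying $g_w$ with $g_{w'}$ whenever $w|S=w'|S$. Each extension $w$ of $v$ has $I(w)\subseteq I(v)$, with equality for some $w$. This proves (\ref{quot}).

The classifying space of a free product is naturally equivalent to the wedge of the classifying spaces of the factors. Let $\cal V$ be the poset of all the maps $v$, for all nonempty $S$, with an arrow from $v$ to each of its restrictions. A chain in $\cal V$ is a chain of sets $S$ together with a map $v$ on the largest of them. So (\ref{quot}) gives
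$$X(\Gamma_m;K_1,\ldots,K_m)\simeq\mathop{\rm hocolim}_{v\in\cal V}B(G/N^{I(v)}).$$
For $I\subsetneq\set n$ the poset $\{v:I\subseteq I(v)\}$ is the poset of simplices of $\Lambda(m,n-|I|)$. It is contractible by Lemma \ref{contr}, since $m\ge n$. Thus the functor $v\mapsto I(v)$ is homotopy cofinal, and it induces an equivalence from the right-hand side to $X$ \cite[Section 19.6]{hirschhorn}.

Finally let $m=n$ and $w=12\ldots n$. For $g\in N_j$ we have $g_w\equiv g_{w'}=1$ modulo $K_j$, where $w'$ arises from $w$ by replacing $j$ with a neighbouring letter. So $g\mapsto g_w$ is a morphism of tuples. On colimits it is induced by the section $I\mapsto w|(\set n\setminus I)$ of the functor $v\mapsto I(v)$, and is therefore an equivalence. The last assertion of the theorem follows from naturality in Theorem \ref{modC}. \MySquare

\section{The connectivity condition}

Write $L(I,J)=\bigcap_{i\in I}N_iN^J$. For $S\subseteq\set n$ with $|S|\ge2$, let $X_S\subseteq X$ be the colimit of the tuple $(\bar N_i)_{i\in S}$ in $G/N^{\set n\setminus S}$. Let $I=\set k$ with $2\le k\le n$, and let $J$ be its complement. The homomorphism $\phi_k$ of the $k$-tuple $(\bar N_i)_{i\in I}$ in $G/N^J$ gives a natural homomorphism
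$$\psi\colon L(I,J)\to\pi_kX_I\to\pi_kX .$$
It kills $N^J$. Lemma \ref{basic}(ii), applied to $X_I\subseteq X_{I\cup j}$, and the naturality of $\phi_k$ show that
\begin{equation}\label{kill}
\psi\mbox{ kills }L(I,J\setminus j)\mbox{ for each }j\in J.
\end{equation}
So for $k<n$ it induces a homomorphism $E_k\to\pi_kX$. The homomorphism $P_k\to E_k$ is induced by inclusion of numerators.

\medskip
\noindent{\bf Proof of Theorem \ref{converse}.} (i) $\Rightarrow$ (ii). Keep $I,J$ as above, with $k<n$, and put $I'=\set{k-1}$. The subtuple without $N_k$ is connected, so $L(I,J)\subseteq N_{I'}N^J$. Hence each element of $E_k$ is represented in $N_{I'}\cap N_kN^J$, and $P_k\to E_k$ is onto. It is injective because
$$N_{I'}\cap N_IN^J=N_I(N_{I'}\cap N^J)=N_I\prod_{j\in J}N_{I'\cup j}.$$

Now pass from $X_I$ to $X$ by adjoining the indices of $J$ one at a time. In the step from $S$ to $S\cup c$, the space $X'$ of Lemma \ref{basic}(ii) is the colimit of $(\bar N_i)_{i\in S}$ in $G/N^{\set n\setminus(S\cup c)}$. This tuple is connected, by the equalities (\ref{conn}) which do not involve $c$. By Theorem \ref{modC}, $\pi_jX'=0$ for $2\le j<|S|$. So only the first step changes $\pi_k$.

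The tuple defining $X_I$ satisfies $(*)$ for the same reason. If $c$ is the first index adjoined, Theorem \ref{modC} and Lemma \ref{basic}(ii) therefore show that $\psi$ is onto, with kernel generated by $N^J$, $L(I,J\setminus c)$ and the groups $[L(I_1,J),L(I_2,J)]$ for $I_1\sqcup I_2=I$. By $(*)$ we have $L(I,J\setminus c)=N_IN^{J\setminus c}$ and $L(I_t,J)=N_{I_t}N^J$. So the kernel is $N_IN^J$.

\medskip
(ii) $\Rightarrow$ (i). We prove $L(I,J)=N_IN^J$ for all disjoint $I,J$ with $|I|\ge2$, $J\ne\emptyset$ and $I\cup J\ne\set n$, by descending induction on $|I\cup J|$. Let $g\in L(I,J)$ and choose $c\notin I\cup J$.

We first claim that $g\in N_IN^{J\cup c}$. If $I\cup J\cup c\ne\set n$, this holds by induction. Otherwise it follows from (\ref{kill}) and the injectivity of $E_{|I|}\to\pi_{|I|}X$ for an ordering which starts with $I$.

After multiplying $g$ by an element of $N_IN^J$ we may thus assume that $g\in N_c$, so that $g\in L(I\cup c,J)$. If $I\cup J\cup c\ne\set n$, induction gives $g\in N_{I\cup c}N^J$. Otherwise order the indices as $I,c,J$. The surjectivity of $P_{|I|+1}\to E_{|I|+1}$ then gives $g\in N_IN^J$.

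\medskip
It remains to prove the last assertion, whose case $\cC=0$ is (i) $\Leftrightarrow$ (iii). The defect of ${\bf N}[S]$ at $(I,J)$ is $D(I,J\cap S)$ if $I\subseteq S$ and is trivial otherwise. So one implication follows from Theorem \ref{modC}.

Suppose then that $D(I,J)\notin\cC$ with $S=I\cup J\ne\set n$. Choose $S$ minimal, and then $|I|$ minimal. Put $s=|S|$ and $d=|I|+1$. Since $I\ne\emptyset$ and $|J|\ge2$, we have $2\le d<s$. Let $V$ be the universal cover of the colimit of $(N_i)_{i\in S}$ in $G$. Theorem \ref{modC}, with the indices of $I$ placed first, gives $\pi_jV\in\cC$ for $j<d$ and $\pi_dV\notin\cC$. By the Hurewicz theorem modulo $\cC$, applied to $V$ and then to $\Sigma^{n-d}V$, we get $\pi_n(\Sigma^{n-d}V)\notin\cC$.

By Lemma \ref{basic}, the colimit of ${\bf N}[S]$ has universal cover $\Sigma^{n-s}(V\wedge B(\Z^n))$. The suspension of an $r$-torus is a wedge of spheres, with $\binom rt$ spheres of dimension $t+1$ for $1\le t\le r$. Taking $r=n$ and $t=s-d$, we see that $\Sigma^{n-d}V$ is a retract of this cover. So $\pi_n$ of the colimit is not in $\cC$. But $P_n=0$ for ${\bf N}[S]$, so $\phi_n$ is not a $\cC$-isomorphism. \MySquare

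For a single tuple, $\phi_n$ can be an isomorphism although $(*)$ fails; for instance both its source and its target vanish when $N_n=1$. Theorem \ref{converse} does not classify such tuples.

\medskip
\noindent{\bf Proof of Theorem \ref{low}.} Let $I=\{1,2\}$. We show by induction on $n\ge2$ that $\psi\colon L(I,J)\to\pi_2X$ is onto with kernel
$$[N_1,N_2]\,N^J\prod_{j\in J}L(I,J\setminus j).$$
For $n=2$ this is Theorem \ref{modC}. For $n\ge3$, Lemma \ref{basic}(ii) with $r=2$ presents $\pi_2X$ as the cokernel of $\pi_2X'\to\pi_2X''$. By induction, $\pi_2X''$ is the quotient of $L(I,J)$ by all the displayed factors except $L(I,J\setminus n)$, and that factor maps onto the image of $\pi_2X'$. This proves the claim. The factor $[N_1,N_2]$ is redundant when $J\ne\emptyset$.

For $n=3$ the group $\pi_3X\cong P_3$ is a subquotient of $G$. For $n>3$ use induction and the exact sequence $\pi_3X''\to\pi_3X\to\pi_3(X,X'')$. Its last term is a quotient of $\pi_2X'$, hence a subquotient of $G$.

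Finally let $A=H=\Z^r$ and $G=A^{n-2}\times H$. Let $N_1,\ldots,N_{n-2}$ be the factors of $A^{n-2}$, let $N_{n-1}$ be its diagonal, and let $N_n=H$. Any $n-2$ of the first $n-1$ subgroups give a direct decomposition of $A^{n-2}$. So by Lemma \ref{retract} they form a connected tuple, with or without $N_n$.

By Theorem \ref{modC}, the simply connected space $V=X(A^{n-2};N_1,\ldots,N_{n-1})$ has $\pi_2V\cong A$. For $k\ge4$ the space $X\simeq\Sigma(V\wedge B(H))$ has $\binom r{k-3}$ wedge summands $\Sigma^{k-2}V$, and each contributes a direct summand $A$ to $\pi_kX$. If $n\ge4$, the subgroups intersect pairwise trivially. Then each generator of $T$ has a trivial entry, so $T=1$ and $P_n=P_{n+1}=0$. \MySquare

\section{Group-theoretical applications}

It is observed in \cite{em} that $E_2$ is symmetric in three arbitrary normal subgroups. Since $X$ does not depend on the ordering, Theorem \ref{modC} extends this as follows.

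\begin{corollary}
If $(*)$ holds, then the isomorphism type of $D(I,J)$, for $I\sqcup J=\set n$, depends only on $|I|$.
\end{corollary}

In a finite group the condition can be tested one prime at a time.

\begin{corollary}
Let $G$ be finite with Sylow $p$-subgroup $H$. If the subgroups $H\cap N_i$ of $H$ satisfy $(*)$, then
$$\pi_k(X)\otimes\Z_{(p)}\cong P_k(G;N_1,\ldots,N_n)\otimes\Z_{(p)}\qquad(2\le k\le n+1).$$
If $H$ is cyclic, this holds for all tuples of normal subgroups of $G$.
\end{corollary}

\noindent{\bf Proof.} For $M$ normal in $G$ the group $H\cap M$ is a Sylow subgroup of $M$, and $M\mapsto H\cap M$ preserves intersections and products. So the defects $D(I,J)$ with $I\cup J\ne\set n$ have order prime to $p$. Apply Theorem \ref{modC} to the class of torsion groups with no element of order $p$. The subgroups of a cyclic $p$-group form a chain, so they satisfy $(*)$. \MySquare

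Theorem \ref{main} also gives information about the free products $\Gamma_m$.

\begin{corollary}
If $G$ is finite, then $\prod_{I\sqcup J=\set m}[K_I,K_J]$ has finite index in $K_1\cap\ldots\cap K_m$ for all normal subgroups $N_1,\ldots,N_n$ and all $m\ge n$.
\end{corollary}

\noindent{\bf Proof.} By Lemma \ref{basic}(i), $\tilde X$ is a homotopy colimit of classifying spaces of finite groups over a finite contractible poset. So its reduced homology groups are finite. By \cite{serre} its homotopy groups are finite too. The index in question is the order of $\pi_m(X)$. \MySquare

As a last example take $N_1=\cdots=N_n=G$. Then $X=\Sigma^{n-1}B(G)$, and only the words containing every letter contribute to $\Gamma_m$. Theorem \ref{main} describes $\pi_m(\Sigma^{n-1}B(G))$ inside a free product of $\binom{m-1}{n-1}$ copies of $G$. For $G=\Z$ it describes $\pi_m(S^n)$ inside a free group; a different description, using braid groups, is given in \cite{mw}.

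When $G=\Z$ and $n=2$, let $x_a$ be the generator indexed by the word with $a$ letters $1$, so that $x_0=x_m=1$. Then $K_j$ is the normal closure of $y_j=x_{j-1}x_j^{-1}$, and $\Gamma_m=\langle y_1,\ldots,y_m\mid y_1\cdots y_m\rangle$. We recover Wu's formula \cite{wu} for $\pi_m(S^2)$ in the form given in \cite{em}.

\end{document}
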